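\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Po}{\mathbb P}
\newcommand{\bd}{\partial\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\so}{{\rm s}}
\newcommand{\ab}{{\rm a}}

\title{\bf Admissible boundary measures for a class of quasilinear equations with source and gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it 2020 Mathematics Subject Classification:} 35J62, 35J66, 31C15.\smallskip

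\noindent{\it Keywords:} Elliptic equations, boundary measures, Bessel capacities, Wolff potentials, supersolutions.

\begin{abstract}
We ask which nonnegative measures $\mu$ on the boundary of a smooth bounded domain of $\R^N$ have a positive multiple which is the boundary value of a nonnegative solution of $-\Delta u+m|\nabla u|^q-u^p=0$, where $p>1$, $1<q<2$, $m>0$. If $q<\frac{2p}{p+1}$, these are exactly the measures dominated by a multiple of the Bessel capacity $Cap_{2/p,p'}$. If $q>\frac{2p}{p+1}$, they are exactly those which vanish on the null sets of $Cap_{(2-q)/q,q'}$, and no smallness is needed if and only if $q\ge p$. For $q=\frac{2p}{p+1}$ the second description holds if and only if $p\le\frac{N+1}{N-1}$ or $m\geq(p+1)(\frac{p+1}{2p})^{p/(p+1)}$. In the remaining case the class is not stable under addition, and we give a nonlinear criterion which is necessary and sufficient up to constants independent of $m$. A conjecture of Bidaut-V\'eron and V\'eron is thereby decided for all values of the parameters.
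\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded smooth domain of $\R^N$, $N\ge2$, and $\rho(x)={\rm dist}(x,\bd)$. The subject of this article is the problem
\begin{equation}\label{P}
\begin{aligned}
\cL u:=-\Delta u+m|\nabla u|^q-u^p&=0&&\text{in }\Omega,\\
u&=\mu&&\text{on }\bd,
\end{aligned}
\end{equation}
where $p>1$, $1<q<2$, $m>0$, and $\mu$ is a nonnegative Radon measure, with mass $\|\mu\|$. Let $\G$ and $\Po$ be the Green and Poisson operators of $\Omega$. A {\it weak solution} is a nonnegative $u\in L^1(\Omega)$ such that $u^p$ and $|\nabla u|^q$ belong to $L^1_\rho:=L^1(\Omega,\rho\,dx)$ and
\[
u=\Po[\mu]+\G[u^p-m|\nabla u|^q].
\]
This is equivalent to the formulation by test functions in \cite[Definition 1.5]{BV}. We call $\mu$ {\it good} if a weak solution exists, and we wish to describe the cone of {\it admissible} measures
\[
\cA=\{\mu:\ \varepsilon\mu\text{ is good for some }\varepsilon>0\}.
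\]

The equation goes back to Chipot and Weissler \cite{CW}. Its two nonlinear terms act in opposite directions, and they scale in the same way when $q=\frac{2p}{p+1}$. A Bessel capacity on $\bd$ is attached to each of them, the first to the source and the second to the absorption:
\[
\cC_\so=Cap^{\bd}_{\frac2p,p'},\qquad \cC_\ab=Cap^{\bd}_{\frac{2-q}{q},q'}.
\]
For $*\in\{\so,\ab\}$ we denote by $[\mu]_*\in[0,\infty]$ the least $C$ such that $\mu(K)\le C\,\cC_*(K)$ for all compact $K\subset\bd$. We call $\mu$ {\it diffuse} if it vanishes on the sets of zero $\cC_\ab$-capacity. Every $L^1$ function is diffuse.

For $m=0$ the question is settled. After the subcritical study of Bidaut-V\'eron and Vivier \cite{BVi}, it was shown by Bidaut-V\'eron, Hoang, Nguyen and V\'eron \cite{BHNV}, with the methods of Kalton and Verbitsky \cite{KV}, that $\mu\in\cA$ if and only if $[\mu]_\so<\infty$. For the equation without source, Nguyen Phuoc and V\'eron \cite{NV} obtained existence for all measures when $q<\frac{N+1}{N}$, and proved that the data must be diffuse otherwise. Problem \eqref{P} itself was studied by Bidaut-V\'eron and V\'eron. Their main existence theorem \cite[Theorem 1.6]{BV} is the implication
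\begin{equation}\label{old}
[\mu]_\so<\infty\ \text{ and }\ [\mu]_\ab<\infty\quad\Longrightarrow\quad\mu\in\cA .
\end{equation}
In the other direction they proved that {\it a good measure is diffuse}, and that it vanishes on the null sets of $\cC_\so$ \cite[Theorem 1.9]{BV}. They conjectured \cite[Section 4.2]{BV} that
\begin{equation}\label{conj}
\mu\text{ is good}\quad\Longrightarrow\quad[\mu]_\so<\infty .
\end{equation}

Our first result replaces \eqref{old} by equivalences. It involves the number
\[
\overline m=(p+1)\left(\frac{p+1}{2p}\right)^{\frac p{p+1}},
\]
which is the one-dimensional constant $\mu^*(1)$ met in \cite{BGV} in connection with large solutions.

\begin{theorem}\label{T1}
Let $p>1$, $1<q<2$ and $m>0$. There exists $c=c(\Omega,p,q,m)>0$ with the following properties.\smallskip

\noindent 1- Assume $q<\frac{2p}{p+1}$. Then $\mu\in\cA$ if and only if $[\mu]_\so<\infty$. Every measure with $[\mu]_\so\le c$ is good.\smallskip

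\noindent 2- Assume either $\frac{2p}{p+1}<q<p$, or $q=\frac{2p}{p+1}$ and $m\ge\overline m$, or $q=\frac{2p}{p+1}$ and $p\le\frac{N+1}{N-1}$. Then $\mu\in\cA$ if and only if $\mu$ is diffuse. Every diffuse measure with $\|\mu\|\le c$ is good.\smallskip

\noindent 3- Assume $q\ge p$. Then $\mu$ is good if and only if it is diffuse, whatever its mass. On the contrary, if $q<p$, large constant data are not good.
\end{theorem}

In assertion 1 the new part is the necessity, the sufficiency being in \cite[Corollaries 1.7, 1.8]{BV}. In assertions 2 and 3 both capacitary bounds in \eqref{old} disappear. The only parameters left out are
\begin{equation}\label{crit}
q=\frac{2p}{p+1},\qquad p>\frac{N+1}{N-1},\qquad 0<m<\overline m .
\end{equation}
There the two capacities have to be combined. Let $\cK_m(\mu)$ be the least $C$ such that
\begin{equation}\label{K}
\inf_{E\text{ Borel}}\left\{\mu(K\setminus E)+m^{-\frac1{q-1}}\,\cC_\ab(E)\right\}\le C\,\cC_\so(K)\quad\text{for all compact }K\subset\bd .
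\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{crit}. There exist positive constants $c_*,C_*$ depending on $\Omega$ and $p$, but not on $m$, such that:\smallskip

\noindent 1- If $\mu$ is diffuse and $\cK_m(\mu)\le c_*$, then $\mu$ is good.\smallskip

\noindent 2- If $\mu$ is good, then it is diffuse and $\cK_m(\mu)\le C_*$.
\end{theorem}

Since $\cK_m(\mu)\le[\mu]_\so$, this contains \eqref{old} in the range \eqref{crit}. Unlike Theorem \ref{T1}, it is not an exact description of $\cA$, because $\cK_m$ is not homogeneous in $\mu$. For each measure it locates the critical value of $m$ up to a fixed factor. Indeed, put $\kappa(\mu)=\lim_{\varepsilon\to0}\cK_1(\varepsilon\mu)$, so that $\cK_m(\varepsilon\mu)\to m^{-1/(q-1)}\kappa(\mu)$. Under \eqref{crit}, a diffuse $\mu$ belongs to $\cA$ if $m>(\kappa(\mu)/c_*)^{q-1}$, and does not if $m<(\kappa(\mu)/C_*)^{q-1}$. The next sufficient condition is easier to check.

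\begin{proposition}\label{Mor}
Let $q=\frac{2p}{p+1}$ and $m>0$. There exists $c=c(\Omega,p,m)>0$ such that every diffuse measure satisfying $\mu(B(z,t))\le c\,t^{N-1-\frac2{p-1}}$ for $z\in\bd$ and $0<t\le1$ is good.
\end{proposition}

The threshold $\overline m$ in Theorem \ref{T1} is optimal, and below it a nonlinear criterion cannot be avoided.

\begin{theorem}\label{T3}
Assume \eqref{crit}. Then some nonnegative function of $L^1(\bd)$ does not belong to $\cA$. Moreover there exist two elements of $\cA$ whose sum is not in $\cA$.
\end{theorem}

Thus, under \eqref{crit}, $\cA$ cannot be described by domination by a capacity, absolute continuity, finiteness of a norm, or any conjunction of such conditions. We also obtain the full answer to the conjecture.

\begin{corollary}\label{Cor}
For any $m>0$, the implication \eqref{conj} is true if and only if $q<\frac{2p}{p+1}$ or $p<\frac{N+1}{N-1}$.
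\end{corollary}

The proofs rest on a comparison of $|\nabla u|^q$ with the zero order term $\rho^{-q}u^q$. For subsolutions this comes from a gradient estimate, and for supersolutions from a corrector which plays the part of Hardy's inequality. This comparison loses constants, and to reach $\overline m$ we use another supersolution, modelled on an explicit one in the half-space. The loss of mass caused by the absorption is measured by a recursion on dyadic cubes, introduced in Section 2. Sufficient and necessary conditions are proved in Sections 3 and 4, and Section 5 is devoted to the case \eqref{crit}.

\section{Capacities and potentials}

Throughout the article
\[
n=N-1,\qquad\alpha=\frac2{p-1},\qquad\beta=\frac{2-q}{q-1},\qquad\lambda=m^{-\frac1{q-1}} .
\]
Note that $q'=\beta+2$ and that $\beta-\alpha$ has the sign of $\frac{2p}{p+1}-q$. Measures are nonnegative, and we discard the trivial case $\mu=0$. Unless otherwise stated, $c$, $C$ and the constants in $\asymp$ depend only on $\Omega,p,q$, {\it and not on $m$}. We fix a first Dirichlet eigenfunction $\phi\asymp\rho$ of $-\Delta$, with eigenvalue $\lambda_1$.

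\subsection{Dyadic energies}

The Poisson and Green kernels satisfy the classical estimates
\begin{equation}\label{ker}
P(x,z)\asymp\frac{\rho(x)}{|x-z|^N},\qquad G(x,y)\le C\,\frac{\rho(x)\min\{\rho(y),|x-y|\}}{|x-y|^N},
\end{equation}
and $\G[\rho^{-1/2}]\le C\rho$. Splitting the integral according to whether $|y-z|<\frac12|x-z|$, we get $\G[\rho^{-3/2}P(\cdot,z)](x)\le CP(x,z)$. Hence
\begin{equation}\label{3G}
\G[\rho^{-3/2}\Po[\nu]]\le C\,\Po[\nu]\quad\text{for every measure }\nu .
\end{equation}

We fix nested Borel partitions $\cD_0=\{\bd\},\cD_1,\dots$ of $\bd$ into ``cubes'' (see \cite{HK}). A cube $Q\in\cD_j$ has diameter at most $\ell_Q:=2^{-j}{\rm diam}\,\Omega$ and contains $\bd\cap B(z_Q,c\ell_Q)$ for some $z_Q\in Q$. Cubes of different generations are considered distinct, and $Q\subset R$ means that $Q$ is $R$ or a descendant of $R$. We write $tB_Q=B(z_Q,t\ell_Q)$. Then
\begin{equation}\label{nest}
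6B_Q\subset4B_R\quad\text{if }Q\subsetneq R,\qquad \sum_{Q:\,y\in6B_Q}\left(\frac{\rho(y)}{\ell_Q}\right)^{s}\le C_s\quad\text{for }y\in\Omega,\ s>0 .
\end{equation}
Let $(r,\gamma)=(p,\alpha)$ if $*=\so$ and $(r,\gamma)=(q,\beta)$ if $*=\ab$, so that $\cC_*=Cap^{\bd}_{\gamma/r',r'}$. The Wolff potential and the energy of $\nu$ are
\[
\cW_*[\nu](z)=\sum_{Q\ni z}\left(\nu(Q)\ell_Q^{\gamma-n}\right)^{r-1},\qquad\cE_*(\nu)=\int\cW_*[\nu]\,d\nu .
\]
We use three known facts, transported to $\bd$ by local charts. First, by the dual definition of capacity and Wolff's inequality \cite[Sections 2.5, 4.5]{AH}, for every Borel set $E$,
\begin{equation}\label{C1}
\cC_*(E)\asymp\sup\{\omega(E)^{r'}:\ \omega\text{ is carried by }E,\ \cE_*(\omega)\le1\}.
\end{equation}
Second, by \cite[Theorem 7.2.1]{AH} and Wolff's inequality,
\begin{equation}\label{C2}
[\nu]_*^{r-1}\asymp\sup_E\frac{\cE_*(\nu|_E)}{\nu(E)}\le\|\cW_*[\nu]\|_{L^\infty(\nu)},\quad\text{hence}\quad\nu(Q)\le C[\nu]_*\ell_Q^{n-\gamma}.
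\end{equation}
Third, a measure is diffuse if and only if it is the limit of a nondecreasing sequence of measures with finite energy $\cE_\ab$ \cite{FP,BP}. When $\gamma>n$ these facts are trivial, since $\cE_*(\nu)\asymp\|\nu\|^r$ and nonempty sets have capacity $\asymp1$.

The next lemma is essentially contained in \cite{KV,BHNV}. We include the proof to keep track of the constants.

\begin{lemma}\label{pot}
If $h=\Po[\nu]$, then
\[
\int_\Omega\rho^{\gamma(r-1)-1}h^r\,dx\asymp\cE_*(\nu),\qquad h\le C[\nu]_*\rho^{-\gamma},\qquad\G[\rho^{\gamma(r-1)-2}h^r]\le C[\nu]_*^{r-1}h .
\]
The weight $\rho^{\gamma(r-1)-2}$ equals $1$ if $*=\so$, and $\rho^{-q}$ if $*=\ab$.
\end{lemma}

\begin{proof}
By \eqref{ker}, $h(y)\le C\sum_{Q:\,y\in6B_Q}(\rho(y)/\ell_Q)\,\nu(Q)\ell_Q^{-n}$. With \eqref{C2} this gives the second estimate. By \eqref{nest} and Jensen's inequality, $h^r$ is bounded by the same sum with $(\nu(Q)\ell_Q^{-n})^r$ in place of $\nu(Q)\ell_Q^{-n}$, and integration gives the upper bound in the first estimate. For the lower bound, each $B_Q\cap\Omega$ contains a ball of radius $c\ell_Q$ on which $\rho\ge c\ell_Q$ and $h\ge c\,\nu(Q)\ell_Q^{-n}$, and these balls have bounded overlap.

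For the third estimate assume $[\nu]_*=1$ and fix $x$. The ball $B(x,\rho(x)/2)$ contributes at most $C\rho(x)^{\gamma(r-1)}h(x)^r\le Ch(x)$. Put $t_j=2^j\rho(x)$, $j\geq0$. In $B(x,t_j)$ we have $h\le\Po[\nu|_{B(x,2t_j)}]+C\rho H_j$, where
\[
H_j=\int_{|z-x|\ge2t_j}|z-x|^{-N}d\nu(z)\le C\min\left\{\frac{h(x)}{\rho(x)},\,t_j^{-\gamma-1}\right\}.
\]
By \eqref{ker}, the first estimate and \eqref{C2}, the rest of the integral is at most
\[
C\rho(x)\sum_j\left(t_j^{-N}\nu(B(x,2t_j))+t_j^{(\gamma+1)(r-1)}H_j^r\right)\le Ch(x).\qedhere
\]
\end{proof}

\subsection{A discrete absorption problem}\label{tree}

We say that $\sigma$ is {\it tame} if, for some integer $k$,
\[
m\sum_{j>k}\ \sum_{z\in Q\in\cD_j}\left(\sigma(Q)\ell_Q^{\beta-n}\right)^{q-1}\le1\qquad\text{for $\sigma$-a.e. }z .
\]
If $\cE_\ab(\omega)<\infty$, then $\cW_\ab[\omega]<\infty$ $\omega$-a.e., and the restrictions of $\omega$ to the sets where this inequality holds for $\omega$ increase to $\omega$ as $k\to\infty$. Therefore {\it a diffuse $\mu$ is a limit in norm of tame measures $\sigma\le\mu$}.

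Fix a tame $\sigma$ and a corresponding $k$. For cubes of generation larger than $k$ put $\theta_Q=1$ and $M_Q=S_Q=\sigma(Q)$. For the other cubes define, from generation $k$ up to generation $0$,
\begin{equation}\label{rec}
S_Q=\sum_{Q'\text{ child of }Q}M_{Q'},\qquad\theta_Q^{1-q}=1+m\left(S_Q\ell_Q^{\beta-n}\right)^{q-1},\qquad M_Q=\theta_QS_Q .
\end{equation}
This is the series-parallel rule by which capacities are computed on trees (for tree capacities see \cite{ARSW}), started here from $\sigma$. One may think of $M_Q$ as the part of $\sigma(Q)$ which survives the absorption up to the height $\ell_Q$. Up to generation $k$,
\begin{equation}\label{theta}
1-\theta_Q^{q-1}=m\left(M_Q\ell_Q^{\beta-n}\right)^{q-1},
\end{equation}
and the right-hand side is at most $1$ in every generation. For $Q\subset R$ we set
\[
\pi_{R,Q}=\prod_{Q\subsetneq Q'\subset R}\theta_{Q'},\qquad c_{R,Q}=\pi_{R,Q}^{q-1}\left(1-\theta_Q^{q-1}\right),\qquad\pi_R(z)=\prod_{z\in Q'\subset R}\theta_{Q'},
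\]
and $\nu_R=\pi_R\,\sigma|_R\le\sigma$. By induction $\|\nu_R\|=M_R$, and thus $\nu_R(Q)=\pi_{R,Q}M_Q$. Hence
\begin{equation}\label{cQ}
c_{R,Q}=m\left(\nu_R(Q)\ell_Q^{\beta-n}\right)^{q-1}\text{ up to generation }k,\qquad c_{R,Q}=0\text{ afterwards}.
\end{equation}
The sums of these numbers telescope:
\begin{equation}\label{tel}
\sum_{Q\subsetneq Q'\subset R}c_{R,Q'}=1-\pi_{R,Q}^{q-1},\qquad\sum_{z\in Q'\subset R}c_{R,Q'}=1-\pi_R(z)^{q-1}.
\end{equation}
It follows that $m\cW_\ab[\nu_R]\le2+\sum_{Q\supsetneq R}(\ell_R/\ell_Q)^{(n-\beta)(q-1)}$, $\nu_R$-a.e. By \eqref{C2}, for $R\in\cD_j$,
\begin{equation}\label{nuR}
[\nu_R]_\ab\le C\lambda\quad\text{if }j=0\text{ or }\beta<n,\qquad[\nu_R]_\ab\le C\lambda(1+j)^{\frac1{q-1}}\quad\text{if }\beta=n .
\end{equation}

\begin{lemma}\label{dual}
If $\mu$ is diffuse, then $\cK_m(\mu)\asymp\sup\{[\nu]_\so:\ \nu\le\mu,\ [\nu]_\ab\le\lambda\}$.
\end{lemma}

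\begin{proof}
If $\nu\le\mu$ and $[\nu]_\ab\le\lambda$, then $\nu(K)\le\mu(K\setminus E)+\lambda\cC_\ab(E)$ for all $K$ and $E$, so $[\nu]_\so\le\cK_m(\mu)$.

Conversely, let $K$ be compact, $\sigma\le\mu|_K$ tame, $\nu=\nu_{\bd}$ and $E=\{\pi_{\bd}^{q-1}<\frac12\}$. Then $\sigma(K\setminus E)\le C\|\nu\|$ and $m\cE_\ab(\nu)\le2\|\nu\|$. By \eqref{cQ} and \eqref{tel}, $m\cW_\ab[\nu]>\frac12$ on $E$. If $\cE_\ab(\omega)\le1$, H\"older's inequality gives
\[
\omega(E)\le2m\int\cW_\ab[\nu]\,d\omega\le2m\,\cE_\ab(\nu)^{1/q'} .
\]
Thus $\lambda\cC_\ab(E)\le C\|\nu\|$ by \eqref{C1}. The left-hand side of \eqref{K} is therefore at most $C\nu(K)+\|\mu|_K-\sigma\|$. Since $\nu(K)\le[\nu]_\so\cC_\so(K)$ and $[\nu]_\ab\le C\lambda$, we conclude by letting $\sigma\to\mu|_K$.
\end{proof}

\section{Sufficient conditions}

\subsection{Subsolutions and supersolutions}

We use the method of sub and supersolutions in the following classical form (see \cite{BMP}). Let $\underline u\le\overline u$ be a $C^2$ subsolution and a $C^2$ supersolution in $\Omega$ of $-\Delta u+g(x,u,\nabla u)=0$, where $g$ is locally Lipschitz and subquadratic in $\nabla u$. In any smooth $\Omega'\Subset\Omega$ there is a solution between them, equal to $\underline u$ on $\partial\Omega'$. By interior estimates, a subsequence converges as $\Omega'\uparrow\Omega$ to a classical solution in $\Omega$.

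For $b>0$, $0\le f\in L^1_\rho$ and $\mu$ diffuse, let $T_b[\mu,f]$ be the weak solution of
\begin{equation}\label{model}
-\Delta w+b\phi^{-q}w^q=f\ \text{ in }\Omega,\qquad w=\mu\ \text{ on }\bd,\qquad\phi^{-q}w^q\in L^1_\rho,
\end{equation}
and $T_b[\mu]=T_b[\mu,0]$. Since $\phi^{-q}\in L^1_\rho$, the theory of monotone absorption \cite[Chapter 2]{MV} applies: the solution is unique, it is nondecreasing in $(\mu,f)$, and it exists when $\phi^{-q}(\Po[\mu]+\G[f])^q\in L^1_\rho$. By Lemma \ref{pot} this covers bounded $f$ and $\cE_\ab(\mu)<\infty$. The general case follows by monotone convergence, the absorption being bounded in $L^1_\rho$ by the data. Moreover $T_b$ is nonincreasing in $b$, and $0\le T_b[\mu]-T_b[\sigma]\le\Po[\mu-\sigma]$ if $\sigma\le\mu$.

If $w\ge0$ and $|\Delta w|\le C\phi^{-2}w$, then Harnack's inequality and the interior gradient estimate give $|\nabla w|\le C'w/\phi$. The Keller--Osserman estimate in the balls $B(x,\rho(x)/2)$ therefore shows that $v=T_b[\mu]$ is positive and satisfies
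\begin{equation}\label{KO}
v\le Cb^{-\frac1{q-1}}\rho^{-\beta},\qquad|\nabla v|\le Cv/\phi,
\end{equation}
with $C$ independent of $b$. In particular
\begin{equation}\label{sub}
-\Delta v+m|\nabla v|^q\le0\qquad\text{if }b\ge C^qm .
\end{equation}

\begin{lemma}\label{exist}
Let $\mu$ be diffuse. Assume that $U\in C^2(\Omega)$ satisfies $\cL U\ge0$, $U^p\in L^1_\rho$ and $U\ge T_b[\mu]$ for some $b>0$. Then $\mu$ is good.
\end{lemma}

\begin{proof}
Increasing $b$, we may assume that $v=T_b[\mu]$ satisfies \eqref{sub}. The solutions of $\cL u=0$ in $\Omega'$ which lie between $v$ and $U$ and equal $v$ on $\partial\Omega'$ are below $\Po[\mu]+\G[U^p]$, by the maximum principle. In the limit we get a solution $u$ in $\Omega$ with $v\le u\le U$ and
\[
0\le e:=\Po[\mu]+\G[U^p]-u\le\G[U^p+b\phi^{-q}v^q].
\]
Since $-\Delta e=U^p-u^p+m|\nabla u|^q\ge0$, the function $e$ is superharmonic and dominated by a potential. Hence $e=\G[U^p-u^p+m|\nabla u|^q]$. This implies that $|\nabla u|^q\in L^1_\rho$ and that $u$ is a weak solution.
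\end{proof}

The next lemma turns small solutions of \eqref{model} into supersolutions for the gradient absorption.

\begin{lemma}\label{corr}
There exist $\Lambda,t_0>0$, depending on $\Omega$ and $q$, with the following property. Let $b=m/\Lambda$ and let $0<w\in C^2(\Omega)$ satisfy
\[
0\le f:=-\Delta w+b\phi^{-q}w^q\le\phi^{-2}w,\qquad t:=b\phi^{2-q}w^{q-1}\le t_0 .
\]
Then there is $U\in C^2(\Omega)$ such that $w\le U\le2w$ and $-\Delta U+m|\nabla U|^q\ge f$.
\end{lemma}

\begin{proof}
If $t_0\le1$, then $|\Delta w|\le\phi^{-2}w$, so $X:=\phi|\nabla w|/w\le C_1$. By Hopf's lemma,
\[
-\Delta\phi^{2-q}=(2-q)\phi^{-q}\left((q-1)|\nabla\phi|^2+\lambda_1\phi^2\right)\ge2c_0\phi^{-q}.
\]
Let $\Theta=\phi^{2-q}w^q$. Since $\Delta w\le t\phi^{-2}w$, we have
\[
-\Delta\Theta\ge\phi^{-q}w^q(2c_0-qt-CX),\qquad|\nabla\Theta|\le C\phi^{1-q}w^q .
\]
Take $t_0\le c_0/2$ and $U=w+2b\Theta/c_0=(1+2t/c_0)w\le2w$. Then
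\[
-\Delta U\ge f+b\phi^{-q}w^q(1-C_2X),\qquad|\nabla U|\ge(X-C_3t)\,w/\phi .
\]
Where $C_2X\le1$ there is nothing more to prove. Elsewhere $m|\nabla U|^q\ge m(2C_2)^{-q}\phi^{-q}w^q$, provided $2C_2C_3t_0\le1$. It suffices to take $\Lambda=C_1C_2(2C_2)^q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Mor}]
Let $b=m/\Lambda$ and $w=T_{b/2}[\mu]$. The hypothesis gives $w\le\Po[\mu]\le Cc\,\phi^{-\alpha}$. Here $\alpha(q-1)=2-q$ and $\alpha(p-q)=q$. So, for small $c$, Lemma \ref{corr} applies with $f=\frac b2\phi^{-q}w^q\in L^1_\rho$, and $f\ge(2w)^p\ge U^p$. We conclude by Lemma \ref{exist}.
\end{proof}

\subsection{Measures of small mass}

In this subsection and the next one the constants may depend on $m$. Define $a_0$ by $a_0^{p-1}=\alpha(\alpha+1)/p$. If $U=a_0Z^{-\alpha}$, then
\begin{equation}\label{Z}
U^{-p}\cL U=\frac p{\alpha+1}Z\Delta Z-p|\nabla Z|^2+\Gamma|\nabla Z|^q-1,\qquad\Gamma=m\alpha^qa_0^{q-p}Z^{\alpha+2-q(\alpha+1)} .
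\end{equation}
If $q=\frac{2p}{p+1}$, then $\Gamma=(p+1)m/\overline m$. If $q>\frac{2p}{p+1}$, then $\Gamma\to\infty$ as $Z\to0$.

\begin{proposition}\label{small}
Assume $\frac{2p}{p+1}<q<p$, or $q=\frac{2p}{p+1}$ and $m\ge\overline m$. Then every diffuse measure of sufficiently small mass is good.
\end{proposition}

The model is the half-space $\{x_N>0\}$ with $q=\frac{2p}{p+1}$ and $m=\overline m$, where $a_0(Y+x_N)^{-\alpha}$ is a supersolution whenever $a_0Y^{-\alpha}$ is harmonic. We perturb this function to absorb the curvature of $\bd$ and to make the source integrable.

\begin{proof}
{\it Step 1: construction of $U$.} Fix $\xi\in C^\infty(\overline\Omega)$ with $\xi\asymp\rho$, such that near $\bd$ we have $\xi=\rho+C\rho^2$ and $\Delta\xi\ge1$. Let $0<\epsilon\le\min\{1,\frac1{4\alpha}\}$, to be fixed in Step 3. For $Y>0$ put
\[
t=\frac Y{Y+\xi},\qquad H(Y,\xi)=(Y+\xi)(1+\epsilon t^{1+\alpha}).
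\]
The function $H$ is homogeneous of degree one, and
\[
1\le H_Y\le2,\qquad H_\xi=1-\epsilon\alpha t^{1+\alpha}\ge\tfrac34,\qquad HH_{\xi\xi}\ge\epsilon\alpha(\alpha+1)t^{1+\alpha}.
\]
For $w=a_0Y^{-\alpha}$ define $F(x,w)=a_0H(Y,\xi(x))^{-\alpha}$. Then
\[
4^{-\alpha}\min\{w,a_0\xi^{-\alpha}\}\le F(x,w)\le w .
\]
Let $h=\Po[\mu]$ and $v=T_b[\mu]$. We have $\beta\le\alpha$, and equivalently $\beta(p-q)\le q$. By \eqref{KO} we can fix $b$ so large that $4^\alpha v\le a_0\xi^{-\alpha}$ and $(4^\alpha v)^p\le4^\alpha b\phi^{-q}v^q$. Then $4^\alpha v$ is a subsolution of
\[
-\Delta w+\epsilon^2F(x,w)^p=\phi^{-3/2}h,
\]
and $\overline w=4^\alpha h+\G[\phi^{-3/2}h]$ is a supersolution. Let $w$ be a solution between them; by \eqref{3G}, $w\le Ch$. We set $U=F(x,w)$. Then $U\ge v$. Since $\overline w-w\ge0$ and $-\Delta(\overline w-w)=\epsilon^2U^p$, we have $U^p\in L^1_\rho$. By Lemma \ref{exist}, it remains to show that $\cL U\ge0$.\smallskip

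{\it Step 2: an identity.} Write $w=a_0Y^{-\alpha}$, $Z=H(Y,\xi)$, $B=H_\xi\nabla\xi$ and $V=\frac\xi Y\nabla Y$. We have $\nabla Z=H_Y\nabla Y+B$ and $Y\Delta Y=(\alpha+1)|\nabla Y|^2-Y^2\Delta w/(\alpha w)$. By homogeneity,
\[
Z=YH_Y+\xi H_\xi,\qquad\Delta Z=H_Y\Delta Y+H_\xi\Delta\xi+H_{\xi\xi}|\nabla\xi-V|^2 .
\]
Substituting in \eqref{Z} we find $U^{-p}\cL U=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\Gamma|\nabla Z|^q-2p\nabla Z\cdot B+p|B|^2-1,\\
I_2&=pH_YH_\xi\frac Y\xi|V|^2+\frac p{\alpha+1}ZH_{\xi\xi}|\nabla\xi-V|^2,\\
I_3&=\frac p{\alpha+1}ZH_\xi\Delta\xi,\\
I_4&=-a_0^{1-p}ZYH_Y\frac{\Delta w}w\ \ge\ cZY\rho^{-3/2}-2\epsilon^2t^{1+\alpha}.
\end{align*}
In the last line we used $w\le Ch$ and $a_0^{1-p}ZYU^p/w=(Y/Z)^{1+\alpha}\le t^{1+\alpha}$.\smallskip

{\it Step 3: the region $Z\le Z_0$, with $Z_0$ small.} Here $\xi\le Z_0$. Hence $\Delta\xi\ge1$, $\frac12\le|B|\le2$ and $\big||B|-1\big|\le C(\epsilon t^{1+\alpha}+\xi)$. We claim that
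\[
\Gamma|\nabla Z|^q-2p\nabla Z\cdot B\ge-(p-1)|B|^{\frac{2p}{p-1}}.
\]
If $q=\frac{2p}{p+1}$ this is Young's inequality, because $\Gamma\ge p+1$. If $q>\frac{2p}{p+1}$ it holds for small $Z_0$, because $\inf_{s\ge0}(\Gamma s^q-4ps)\to0$ as $\Gamma\to\infty$. The function $s\mapsto ps^2-1-(p-1)s^{2p/(p-1)}$ has a double zero at $s=1$. Therefore
\[
I_1\ge-C(\epsilon^2t^{1+\alpha}+\xi^2).
\]
Since $Y/\xi\ge t^{1+\alpha}$, we also have $I_2\ge p\epsilon\alpha t^{1+\alpha}(|V|^2+|\nabla\xi-V|^2)\ge c\epsilon t^{1+\alpha}$. Finally $I_3\ge c\xi$. The sum of the four terms is nonnegative if $\epsilon$ and $Z_0$ are small. We fix them so, independently of $\mu$.\smallskip

{\it Step 4: the region $Z>Z_0$.} Given a large $L$, we have $Z\ge L\rho^{1/2}$ in this region if $\|\mu\|$ is small. This is clear where $L\rho^{1/2}\le Z_0$. Elsewhere $w\le Ch\le C_L\|\mu\|$, so that $Z\ge Y$ is as large as we wish. For large $L$ it follows that $\xi\le Z/4$, and then $Y\ge Z/4$, since $Z\le2(Y+\xi)$. Consequently
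\[
I_1+I_2\ge-C|\nabla Y|-C+c\frac\xi Y|\nabla Y|^2\ge-C\frac Y\rho,\qquad I_3\ge-C\frac Y\rho,\qquad I_4\ge(cL-C)\frac Y\rho .
\]
The sum is nonnegative for $L$ large enough.
\end{proof}

\subsection{Measures of arbitrary mass}

The condition $q\ge p$ is known to govern global existence for the associated parabolic problem (see \cite{SW}). It has a similar role here.

\begin{proposition}\label{large}
If $q\ge p$, every diffuse measure is good.
\end{proposition}

\begin{proof}
Let $h=\Po[\mu]$. We shall fix a large $k$, and then a large $A$. Put
\[
f=(Ae^{k\rho})^p+\min\{\rho^{-1}h,\rho^{-\beta-2}\}\in L^1_\rho .
\]
By \eqref{sub} and \eqref{3G}, for large $b$ the equation $-\Delta U+m|\nabla U|^q=f$ has a solution with
\begin{equation}\label{Uup}
T_b[\mu]\le U\le h+\G[f]\le Ch+C_kA^p\rho .
\end{equation}
By Lemma \ref{exist} it is enough to prove that $U^p\le f$.

The local Bernstein estimate (\cite[Appendix]{LL}, \cite[Theorem 3.1]{AT}) states that if $-\Delta v+m|\nabla v|^q=g$ in the unit ball, then $|\nabla v(0)|$ is bounded in terms of $N,q,m$ and $\|g\|_{W^{1,\infty}}$ only. We apply it to $v(y)=r^\beta U(x+ry)$, with $r=\min\{\rho(x)/2,(Ae^{k\rho(x)})^{1-q}\}$. Since $p\le q$, the function $g(y)=r^{\beta+2}f(x+ry)$ is bounded in $W^{1,\infty}$ independently of $k$ and $A$, as soon as $kA^{1-q}\le1$. Thus
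\begin{equation}\label{Bern}
|\nabla U|\le C\left(\rho^{-\beta-1}+Ae^{k\rho}\right).
\end{equation}

As $\beta(p-1)\le2-q<1$, we can choose $\tau\in(p-1,1/\beta)$. Set $\rho_1=A^{-\tau}<1/k$. Let $x\in\Omega$ and let $z$ be a nearest boundary point. The integral of $h$ over $\{\rho=\rho_1\}$ is at most $C\|\mu\|$, so this surface contains a point $x_1$ with $|x_1-z|\le2/k$ and $h(x_1)\le Ck^n\|\mu\|$. We join $x$ to $x_1$ by following the normal at $z$ to the surface $\{\rho=1/k\}$, then an arc of length at most $C/k$ on this surface, then the normal through $x_1$. Integrating \eqref{Bern} along this path and using \eqref{Uup} at $x_1$, we get
\[
U(x)\le C_k\left(\|\mu\|+A^{p-\tau}\right)+CA^{\tau\beta}+C\rho(x)^{-\beta}+\frac CkAe^{k\rho(x)} .
\]
For $k$ large, and then $A$ large, this gives $U\le\frac12Ae^{k\rho}+C\rho^{-\beta}$.

Where $U\le Ae^{k\rho}$ we have $U^p\le f$. At the other points $A<U\le C\rho^{-\beta}$, so $\rho\le CA^{-1/\beta}$. For large $A$ this implies $C_kA^p\rho\le A/2$, whence $U\le Ch$ by \eqref{Uup}. Therefore
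\[
U^p\le C\rho^{-\beta(p-1)}\min\{h,\rho^{-\beta}\}\le f,
\]
because $\beta(p-1)<1$ and $\rho$ is as small as we wish.
\end{proof}

\section{Necessary conditions}

A weak solution need not be locally bounded, so we use the following inequality of Kato type. If $u\geq0$ and $\Delta u$ are locally integrable, $h>0$ is harmonic, $s=u/h$, and $F\in C^2([0,\infty))$ is concave with bounded derivative, then
\begin{equation}\label{Kato}
-\Delta(hF(s))\ge-F'(s)\Delta u+h|F''(s)|\,|\nabla s|^2
\end{equation}
in the sense of distributions. This is an identity for smooth $u$, and it follows in general by mollification and Fatou's lemma.

\subsection{A lower estimate}

We adapt the concave change of unknown of Brezis and Cabr\'e \cite{BC}. The last term of \eqref{Kato} serves to control the gradient.

\begin{lemma}\label{low}
Let $q\le\frac{2p}{p+1}$. There exist $c_1,c,C>0$, independent of $m$, such that if $u$ is a weak solution of \eqref{P}, $\nu\le\mu$ and $[\nu]_\ab\le c_1\lambda$, then
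\[
u\ge c\,\Po[\nu]\quad\text{a.e.}\qquad\text{and}\qquad[\nu]_\so\le C .
\]
\end{lemma}

\begin{proof}
Let $\nu\neq0$, $h=\Po[\nu]$, $s=u/h$ and $F(s)=\int_0^s(1+t)^{-p}dt$. By Lemma \ref{pot}, for small $c_1$,
\begin{equation}\label{hsmall}
m\rho^{2-q}h^{q-1}\le1,\qquad m\G[\rho^{-q}h^q]\le Cc_1^{q-1}h .
\end{equation}
We have $|\nabla u|^q\le2h^q|\nabla s|^q+Cs^q\rho^{-q}h^q$ and $s^qF'(s)\le1$. By Young's inequality,
\[
2mF'(s)h^q|\nabla s|^q\le h|F''(s)|\,|\nabla s|^2+Ch(1+s)^{\frac q{2-q}-p}\left(mh^{q-1}\right)^{\frac2{2-q}} .
\]
Since $\frac q{2-q}\le p$, the last term is at most $Cm\rho^{-q}h^q$, by \eqref{hsmall}. So \eqref{Kato} shows that $V=hF(s)+Cm\G[\rho^{-q}h^q]$ satisfies
\[
-\Delta V\ge g:=\left(\frac s{1+s}\right)^ph^p .
\]
Moreover $V\ge F(1)\min\{u,h\}\ge F(1)(h-m\G[|\nabla u|^q])$. Hence the greatest harmonic minorant of the nonnegative superharmonic function $V$ is at least $F(1)h$, and $V\ge F(1)h+\G[g]$ by the Riesz decomposition. For small $c_1$, \eqref{hsmall} yields
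\[
hF(s)\ge\tfrac12F(1)h+\G[g].
\]
Thus $s\ge F(s)\ge F(1)/2$, which is the first claim. Then $g\ge ch^p$ and, $F$ being bounded, $\G[h^p]\le Ch$. Integration over $\Omega$ gives $\int_\Omega h^p\rho\,dx\le C\|\nu\|$, that is, $\cE_\so(\nu)\le C\|\nu\|$. The same holds for every restriction of $\nu$, and we conclude by \eqref{C2}.
\end{proof}

\begin{proposition}\label{nec}
If $q<\frac{2p}{p+1}$ and $\mu$ is good, then $[\mu]_\so<\infty$.
\end{proposition}

\begin{proof}
We know that $\mu$ is diffuse. Let $\sigma\le\mu$ be tame, use the notation of Section \ref{tree}, and let $R\in\cD_j$. If $\beta\le n$, Lemma \ref{low} applied to a suitable multiple of $\nu_R$ gives, with \eqref{nuR} and \eqref{C2},
\[
M_R\le C[\nu_R]_\so\,\ell_R^{n-\alpha}\le C(1+j)^{\frac1{q-1}}\ell_R^{n-\alpha}.
\]
If $\beta>n$, we simply use $M_R\le\|\mu\|$. Since $\beta>\alpha$, \eqref{theta} shows in both cases that $1-\theta_R^{q-1}\le\varepsilon_j$, for a summable sequence $(\varepsilon_j)$ independent of $\sigma$. For the finitely many $j$ with $\varepsilon_j>\frac12$ we use $\theta_R^{1-q}\le1+m(\|\mu\|\ell_R^{\beta-n})^{q-1}$. Hence $\pi_{\bd}\ge c'>0$, with $c'$ independent of $\sigma$. By \eqref{nuR} and Lemma \ref{low}, $c'[\sigma]_\so\le[\nu_{\bd}]_\so\le C$. Let $\sigma\to\mu$.
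\end{proof}

\subsection{Large data}

The next lemma allows us to apply the classical sweeping method to weak solutions. In this subsection the constants may depend on $m$.

\begin{lemma}\label{touch}
Let $u$ be a weak solution and $x_0\in\Omega$. Let $\Psi$ be positive and $C^2$ near $x_0$, with $\cL\Psi(x_0)<0$. If $u\ge\Psi$ a.e. near $x_0$, then $u-\Psi$ has a positive essential infimum near $x_0$.
\end{lemma}

\begin{proof}
Let $e=u-\Psi$. Since $q<2$, there are $\delta,k>0$ such that, near $x_0$,
\[
-\Delta e\ge2\delta-m\left(|\nabla\Psi+\nabla e|^q-|\nabla\Psi|^q\right)\ge\delta-k|\nabla e|^2 .
\]
By \eqref{Kato} with $h=1$, the nonnegative function $1-\exp(-ke)$ is superharmonic and not identically zero. Hence it is locally bounded away from zero.
\end{proof}

\begin{proposition}\label{const}
If $q<p$, the measure $A\,dS$ is not good for large $A$.
\end{proposition}

\begin{proof}
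Let $u$ be a weak solution and $E=e^{-ku}$. By \eqref{Kato},
\[
-\Delta E\le E\left(km|\nabla u|^q-k^2|\nabla u|^2\right)\le\delta_kE,\qquad\text{where }\delta_k\to0\text{ as }k\to\infty .
\]
Also $|E-e^{-kA}|\le k|u-A|$ is dominated by a potential. Hence $E\le e^{-kA}+\delta_k\G[E]$. Since $E$ is bounded, $E\le2e^{-kA}$ for large $k$. Letting $k\to\infty$ we get $u\ge A$.

Let $\chi\in C_c^\infty(B(0,1))$, with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$. Let $r_A=C(A^{(1-p)/2}+A^{1-p/q})$ with $C$ large. Then $\Psi_t=\frac A2+tA\chi((\cdot-x)/r_A)$ satisfies $\cL\Psi_t<0$ for $0\le t\le\frac32$. Suppose that $u\ge A$ in $B(x,r_A)\subset\Omega$. The set of $t\in[0,\frac32]$ such that $u\ge\Psi_t$ in this ball is closed and contains $0$. It is open by Lemma \ref{touch}. Thus $u\ge2A$ in $B(x,r_A/2)$. We repeat the argument with $2A,4A,\dots$ and find $u=\infty$ a.e. in $\{\rho>\sum_{j\geq0}r_{2^jA}\}$. This set is nonempty for large $A$, a contradiction.
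\end{proof}

\subsection{Proof of Theorem \ref{T1}}

In assertion 1 the necessity is Proposition \ref{nec}. Conversely, let $[\mu]_\so$ be small. By \eqref{C2} and $\beta>\alpha$, the potential $\cW_\ab[\mu]$ is bounded, so $\mu$ is diffuse. If $h=\Po[\mu]$, Lemma \ref{pot} gives $U:=h+2^p\G[h^p]\le2h$ and $h^p\in L^1_\rho$. Hence Lemma \ref{exist} applies.

In assertions 2 and 3, good measures are diffuse by \cite[Theorem 1.9]{BV}. The first two cases of assertion 2 follow from Proposition \ref{small}. In the third case $N-1-\frac2{p-1}\le0$, so Proposition \ref{Mor} applies to every diffuse measure of small mass. Assertion 3 follows from Propositions \ref{large} and \ref{const}.\qed

\section{The scale invariant case with small absorption}

In this section we assume \eqref{crit}, except in the proof of Corollary \ref{Cor}. Then $\alpha=\beta$ and $d:=n-\alpha>0$.

\subsection{Proof of Theorem \ref{T2}}

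Assertion 2 follows from \cite[Theorem 1.9]{BV} and Lemmas \ref{dual} and \ref{low}. To prove assertion 1, let $\mu$ be diffuse with $\cK_m(\mu)\le\delta$, where $\delta$ will be small in terms of $\Omega$ and $p$. Let $b=m/\Lambda$, as in Lemma \ref{corr}. Fix a tame $\sigma\le\mu$ and, with the notation of Section \ref{tree}, put
\[
W(y)=\max_{Q:\,y\in6B_Q}M_Q\ell_Q^{-n},\qquad e_Q=\left(M_Q\ell_Q^{-n}\right)^p\ell_Q^{N+1}=M_Q\left(M_Q\ell_Q^{-d}\right)^{p-1}.
\]

{\it Step 1: estimates of $W$.} By \eqref{nuR} and Lemma \ref{dual}, $[\nu_R]_\so\le C\delta$ for every cube $R$. By \eqref{C2},
\begin{equation}\label{carl}
\sum_{Q\subset R}\pi_{R,Q}^p\,e_Q\le\cE_\so(\nu_R)\le C\delta^{p-1}M_R,\qquad M_R\le C\delta\,\ell_R^d .
\end{equation}
Since $m<\overline m$, \eqref{theta} shows that $\theta_R\ge\frac12$, that is $S_R\le2M_R$, if $\delta$ is small. We claim that
\begin{equation}\label{West}
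W\le C\delta\rho^{-\alpha},\qquad\int_\Omega W^p\rho\,dy\le C\delta^{p-1}\|\mu\| .
\end{equation}
The first bound is clear from \eqref{carl}. For the second, let $\widehat R$ denote the parent of $R$. For each $Q$ we have the telescoping identity
\[
1=\pi_{\bd,Q}^p+\sum_{Q\subset R\subsetneq\bd}\left(1-\theta_{\widehat R}^p\right)\pi_{R,Q}^p .
\]
We multiply it by $e_Q$, sum over $Q$, and use \eqref{carl} and $1-\theta^p\le p(1-\theta)$. This gives
\[
\int_\Omega W^p\rho\,dy\le C\sum_Qe_Q\le C\delta^{p-1}\Big(M_{\bd}+\sum_Q(S_Q-M_Q)\Big)=C\delta^{p-1}\|\sigma\| .
\]

{\it Step 2: if $0\le f\le LW^p$, then $w=T_b[\sigma,f]$ satisfies}
\begin{equation}\label{key}
w\le C_0\left(1+L\delta^{p-1}\right)W .
\end{equation}
Fix $x\in\Omega$, and let $\cR$ be the family of maximal cubes $R$ such that $x\notin6B_R$. It is a finite partition of $\bd$. Every cube $Q$ either satisfies $x\in6B_Q$ or is contained in a unique $R\in\cR$. Put $\omega_R=\rho(x)\ell_R^{-N}$. By \eqref{ker}, for $R\in\cR$ and $g=G(x,\cdot)$,
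\begin{equation}\label{gR}
P(x,\cdot)\le C\omega_R\ \text{ on }R,\qquad g\le C\omega_R\,\rho\ \text{ and }\ |\nabla g|\le Cg/\rho\ \text{ in }5B_R\cap\Omega .
\end{equation}
The gradient bound holds because $g$ is positive and harmonic in $B(y,\rho(y)/5)$ for $y\in5B_R\cap\Omega$. Since $x\in6B_{\widehat R}$ and $M_R\le2M_{\widehat R}$, \eqref{nest} gives
\begin{equation}\label{sumR}
\sum_{R\in\cR}\omega_RM_R\le CW(x).
\end{equation}

As in \cite{BP}, we test the equation with a high power of a cut-off function. Choose $\chi_Q\in C_c^\infty(5B_Q)$ with $0\le\chi_Q\le1$, $\chi_Q=1$ on $4B_Q$ and $|D^i\chi_Q|\le C\ell_Q^{-i}$ for $i=1,2$. Define
\[
\eta=\sum_{R\in\cR}\sum_{Q\subset R}c_{R,Q}\chi_Q,\qquad A=\sum_{R\in\cR}\sum_{Q\subset R}\frac{c_{R,Q}}{\ell_Q}{\bf 1}_{5B_Q},\qquad\psi=(1-2\eta)_+^{2q'} .
\]
The sums are finite by \eqref{cQ}, and $\psi=1$ near $x$. Hence $g(1-\psi)$ belongs to $C^2(\overline\Omega)$ and vanishes on $\bd$. We use it as a test function in \eqref{model} and subtract the result from the representation formula for $w(x)$:
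\begin{equation}\label{test}
\begin{aligned}
w(x)+b\int_\Omega g\psi\phi^{-q}w^q\,dy&=\int_{\bd}P(x,\cdot)\psi\,d\sigma+\int_\Omega w\,(g\Delta\psi+2\nabla g\cdot\nabla\psi)\,dy+\int_\Omega g\psi f\,dy\\
&=:J_1+J_2+J_3 .
\end{aligned}
\end{equation}

{\it The term $J_1$.} On $R\in\cR$ we have $\eta\ge1-\pi_R^{q-1}$ by \eqref{tel}. Hence $\psi\le C\pi_R$ on $R$, and $J_1\le C\sum_R\omega_RM_R\le CW(x)$.\smallskip

{\it The term $J_2$.} We have $|\nabla\eta|\le CA$ and $|D^2\eta|\le CA/\rho$. Also $A\le C/\rho$, because $c_{R,Q}\le1$. Since $(1-2\eta)_+^{2q'-2}=\psi^{1/q}$, Young's inequality gives
\[
J_2\le C\int_\Omega g\,\psi^{1/q}\frac w\rho\,A\,dy\le b\int_\Omega g\psi\phi^{-q}w^q\,dy+C\lambda\int_\Omega gA^{q'}dy .
\]
By H\"older's inequality and \eqref{nest},
\[
A^{q'}\le C\sum_{R\in\cR}\sum_{Q\subset R}\left(\frac{c_{R,Q}}{\ell_Q}\right)^{q'}\frac{\ell_Q}\rho\,{\bf 1}_{5B_Q}.
\]
Now $N+1-q'=d$, and $\lambda c_{R,Q}^{q'}\ell_Q^d=c_{R,Q}\,\nu_R(Q)$ by \eqref{cQ}. Using \eqref{gR}, \eqref{tel} and \eqref{sumR}, we obtain
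\[
\lambda\int_\Omega gA^{q'}dy\le C\sum_{R\in\cR}\omega_R\sum_{Q\subset R}c_{R,Q}\,\nu_R(Q)\le C\sum_{R\in\cR}\omega_RM_R\le CW(x).
\]

{\it The term $J_3$.} We have $J_3\le L\sum_Q(M_Q\ell_Q^{-n})^p\int_{6B_Q\cap\Omega}g\psi\,dy$, and by \eqref{ker} each integral is at most $C\rho(x)\ell_Q$. If $x\in6B_Q$ or $Q\in\cR$, then $(M_Q\ell_Q^{-n})^p\le C\delta^{p-1}\ell_Q^{-2}W(x)$. These cubes contribute at most $CL\delta^{p-1}W(x)$, by \eqref{nest}.

Any other cube satisfies $Q\subsetneq R$ for some $R\in\cR$, and then $6B_Q\subset4B_R$. By \eqref{gR} it contributes at most $CL\omega_Re_Q$. It contributes nothing unless $\eta<\frac12$ at some point of $6B_Q$. But $\eta\ge1-\pi_{R,Q}^{q-1}$ on $6B_Q$, by \eqref{nest} and \eqref{tel}. So only the cubes with $\pi_{R,Q}^{q-1}>\frac12$ count. By \eqref{carl} their total contribution is at most $CL\delta^{p-1}\sum_R\omega_RM_R\le CL\delta^{p-1}W(x)$.

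Inserting the three estimates in \eqref{test} proves \eqref{key}.\smallskip

{\it Step 3: conclusion.} Let $L=(4C_0)^p$, and take $\delta$ such that $L\delta^{p-1}\le1$. Define $w_0=0$ and $w_{j+1}=T_b[\sigma,(2w_j)^p]$. By \eqref{West} and \eqref{key}, this sequence is well defined, nondecreasing and bounded by $2C_0W$. Its limit is a classical solution of
\[
-\Delta w+b\phi^{-q}w^q=(2w)^p,\qquad\text{with}\quad T_b[\sigma]\le w\le C\delta\rho^{-\alpha},\quad\int_\Omega w^p\rho\,dy\le C\|\mu\| .
\]
Let $\sigma\to\mu$. By interior estimates and Fatou's lemma we obtain a solution $w$ with the same properties, $\sigma$ being replaced by $\mu$. For small $\delta$ it satisfies the hypotheses of Lemma \ref{corr}, uniformly for $m<\overline m$. The resulting function $U$ satisfies $T_b[\mu]\le U\le2w$ and $-\Delta U+m|\nabla U|^q\ge(2w)^p\ge U^p$. By Lemma \ref{exist}, $\mu$ is good.\qed

\subsection{Optimality}

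We first show that, when $m<\overline m$, a solution cannot be of the order of $\rho^{-\alpha}$ on a long layer, however small the constant.

\begin{lemma}\label{layer}
For every $a>0$ there exist $L,r_0>0$, depending also on $m$, such that no weak solution of \eqref{P} satisfies
\[
u\ge ar^{-\alpha}\quad\text{a.e. in }\Sigma:=\{x\in\Omega:\ r<\rho(x)<2r\}\cap B(z,Lr)
\]
for some $z\in\bd$ and $0<r<r_0$.
\end{lemma}

\begin{proof}
{\it Step 1: a subsolution with compact support.} Fix $m<m'<\overline m$ and $m'/\overline m<k<1$. Let $g$ be the even solution of
\[
-g''+m'|g'|^q=k|g|^{p-1}g,\qquad g(0)=1,\quad g'(0)=0 .
\]
For $t>0$, as long as $g>0$, we have $g'<0$ and $g''\ge-1$, so the solution can be continued. Suppose that it never vanishes, and write $g=a_0Z^{-\alpha}$. As in \eqref{Z},
\[
\frac p{\alpha+1}ZZ''=pZ'^2-\frac{m'}{\overline m}(p+1)Z'^q+k\ge k-\frac{m'}{\overline m}>0,
\]
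because $(p+1)Z'^q\le pZ'^2+1$. If $Z'$ were bounded we would get $Z''\ge c/(1+t)$, which is absurd. Thus $Z'\to\infty$ and $ZZ''/Z'^2\to\alpha+1$. Then $Z^{-\alpha/2}$ is positive, decreasing and eventually concave, which is impossible.

So $g$ has a first positive zero $t_1$, and $g'(t_1)\ne0$ by uniqueness. On $[-t_1,t_1]$ the function $-g''+m|g'|^q-g^p$ is therefore bounded above by a negative constant. For large $R$, the function $\Psi(x)=g(|x|-R)$ satisfies $\cL\Psi<0$ in the annulus $\big||x|-R\big|<t_1$. We extend it by zero, and put $R_1=R+t_1$.\smallskip

{\it Step 2: sweeping.} The function $\Psi_{s,y}=s^{-\alpha}\Psi((\cdot-y)/s)$ is a strict subsolution where it is positive, and it vanishes outside $B(y,sR_1)$. Let $s_0=a^{-1/\alpha}r$, $T=s_0R_1+2r$ and $L=2T/r$. Let $y_t=z+t{\bf n}$, where ${\bf n}$ is the inner unit normal at $z$. For small $r$, the ball $B(y_{-T},T)$ does not meet $\Omega$, and $B(y_T,T)\subset\Omega$. Consider the connected set of parameters
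\[
\Pi=\{(s_0,y_t):|t|\le T\}\cup\{(s,y):\ s>0,\ B(y,sR_1)\subset B(y_T,s_0R_1)\}.
\]
Assume that $u\ge ar^{-\alpha}$ in $\Sigma$. Then $\Psi_{s,y}\le u$ in $\{r<\rho<2r\}$ for all $(s,y)\in\Pi$. Let $\Pi'$ be the subset on which $\Psi_{s,y}\le u$ a.e. in $\{\rho>r\}$. It is closed in $\Pi$ and contains $(s_0,y_{-T})$.

If $(s,y)\in\Pi'$, then $u-\Psi_{s,y}$ has a positive essential infimum near each point of the compact set $\{\rho\ge2r\}$. Where $\Psi_{s,y}>0$ this is Lemma \ref{touch}. Where $\Psi_{s,y}=0$ it follows from Lemma \ref{low}, applied to a small multiple of a nonzero tame measure below $\mu$. Hence $\Pi'$ is open, and $\Pi'=\Pi$. Letting $s\to0$ and varying $y$, we get $u=\infty$ a.e. near $y_T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We construct finitely many good measures whose sum is not in $\cA$. By induction on the number of terms, this proves the second assertion.

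Let $0<\tau<\alpha$, and let $F\subset[0,1]^n$ be the Cantor set obtained by keeping at each step the $2^n$ corner cubes of ratio $2^{-n/(d+\tau)}$. Its natural probability measure gives mass at most $Ct^{d+\tau}$ to balls of radius $t$. It also has the following property, with $C$ independent of $\tau$:
\begin{equation}\label{cover}
\begin{gathered}
\text{for $0<t\le t'$, its intersection with any ball of radius $t'$}\\
\text{is covered by $C(t'/t)^{d+\tau}$ balls of radius $t$.}
\end{gathered}
\end{equation}
Let $\iota$ be a smooth bi-Lipschitz parametrization of a piece of $\bd$ by a ball of $\R^n$ centred at $0$, and let ${\bf e}\in\R^n$ be a unit vector. Given $L'\geq1$, take $j_0$ large in terms of $L'$. For $i\in\mathbb Z^n$ with $|i|\le L'$ and $j\ge j_0$, put
\[
r_j=4^{-j},\qquad F_{ij}=\iota\left(2^{-j}{\bf e}+r_j(i+F)\right),\qquad\mu_i=\sum_{j\ge j_0}j\,r_j^d\,\sigma_{ij},
\]
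where $\sigma_{ij}$ is the image on $F_{ij}$ of the natural measure of $F$. We have
\[
r_j^d\sigma_{ij}(Q)\,\ell_Q^{-d}\le C\min\{(\ell_Q/r_j)^\tau,(r_j/\ell_Q)^d\},
\]
so $[r_j^d\sigma_{ij}]_\ab\le C_\tau$ by \eqref{C2}. In particular the finite measures $\mu_i$ are diffuse.\smallskip

{\it Step 1: each $\mu_i$ is good if $\tau$ is small.} In the chart, $F_{ij}$ lies within $2^{-j-2}$ of $2^{-j}{\bf e}$. Hence a ball of radius $t'$ meets at most one $F_{ij}$ with $2^{-j}\geq Ct'$. Summing a geometric series over the other $j$, we see that $F_i=\bigcup_jF_{ij}$ satisfies \eqref{cover}, with a constant independent of $\tau$, $L'$ and $i$.

Let $\nu\le\mu_i$ with $[\nu]_\ab\le\lambda$. A cube $Q$ has at most $C2^{k(d+\tau)}$ descendants of order $k$ which meet $F_i$. By \eqref{C2} and H\"older's inequality,
\[
C\lambda^{q-1}\nu(Q)\ge\cE_\ab(\nu|_Q)\ge c\,\nu(Q)^q\ell_Q^{-d(q-1)}\sum_{k\ge0}2^{-k\tau(q-1)} .
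\]
Hence $(\nu(Q)\ell_Q^{-d})^{q-1}\le C\tau/m$ for all $Q$. As $p-q=p(q-1)$, we deduce that $\cE_\so(\nu|_E)\le(C\tau/m)^p\,\cE_\ab(\nu|_E)$ for all $E$. By \eqref{C2} and Lemma \ref{dual}, $\cK_m(\mu_i)^{p-1}\le C\tau^pm^{-p-1}$. We fix $\tau$, independently of $L'$, so small that Theorem \ref{T2} applies.\smallskip

{\it Step 2: $\sum_i\mu_i\notin\cA$ if $L'$ is large.} Suppose that $u$ is a weak solution with data $\varepsilon\sum_i\mu_i$. Let $c'=c_1\lambda/C_\tau$. As soon as $\varepsilon j\ge c'$, Lemma \ref{low} gives
\[
u\ge cc'\,\Po[r_j^d\sigma_{ij}]\qquad\text{for all }|i|\le L' .
\]
Consider the layer $\Sigma$ of Lemma \ref{layer}, with $z=\iota(2^{-j}{\bf e})$ and $r=r_j$. If $L'\ge CL$ and $j$ is large, each point of $\Sigma$ is within $Cr_j$ of one of the sets $F_{ij}$, where $C$ does not depend on $L$. By \eqref{ker}, $u\ge ar_j^{-\alpha}$ in $\Sigma$, with $a>0$ independent of $\varepsilon$, $L$ and $L'$. We choose $L$ from this $a$ by Lemma \ref{layer}, and then $L'$. For any $\varepsilon>0$ we reach a contradiction by taking $j$ large.

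Step 2 remains valid for $F=[0,1]^n$ with Lebesgue measure and $\tau=\alpha$. In that case $\sum_i\mu_i\in L^1(\bd)$, which proves the first assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
If $q<\frac{2p}{p+1}$ we apply Proposition \ref{nec}. If $p<\frac{N+1}{N-1}$, then $\alpha>n$ and $[\mu]_\so<\infty$ for every $\mu$.

Assume now $q\ge\frac{2p}{p+1}$ and $p\ge\frac{N+1}{N-1}$. Points have zero $\cC_\so$-capacity, so there are closed balls $K_j$ of $\bd$ with $\cC_\so(K_j)\le2^{-j}$. The function $f=\sum_jj2^{-j}|K_j|^{-1}{\bf 1}_{K_j}$ is integrable, and $[f\,dS]_\so=\infty$. If \eqref{crit} does not hold, a small multiple of $f$ is good by Theorem \ref{T1}. If \eqref{crit} holds, the good measures $\mu_i$ constructed above give mass at least $jr_j^d$ to a ball of radius $Cr_j$. Hence $[\mu_i]_\so=\infty$ by \eqref{C2}.
\end{proof}

\end{document}
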